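\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Sp}{\mathbb S}
\newcommand{\B}{\mathbb B}
\newcommand{\1}{\mathbf 1}
\newcommand{\bU}{\mathbf U}
\newcommand{\bR}{\mathbf R}
\newcommand{\bE}{\mathbf E}
\newcommand{\bS}{\mathbf S}
\newcommand{\bI}{\mathbf I}
\DeclareMathOperator{\dep}{dep}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Deep factorisation of anisotropic stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
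\maketitle

\begin{abstract}
The deep factorisation is the Wiener--Hopf factorisation of the Markov additive process which underlies a stable process through the Lamperti--Kiu transform. It has been computed in dimension one and, in higher dimensions, for the isotropic process. We remove the assumption of isotropy. The factorisation is established for every non-degenerate strictly stable process in $\R^d$, $d>\alpha$, which has no monotone projection. We find the factors in closed form whenever the positivity parameter is an affine function of the direction. This covers the known cases, every symmetric stable process, however singular its spectral measure, and an infinite-dimensional family of skewed processes. For the remaining processes we obtain the factors as limits of explicit, geometrically convergent series. The proofs rest on a splitting identity at the point of furthest reach from the origin.

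\medskip
\noindent{\it Subject classification:} 60G18, 60G51, 60G52.

\noindent{\it Key words:} Stable processes, Markov additive processes, Wiener--Hopf factorisation, Radon transform, orthogonal polynomials.
\end{abstract}

\section{Introduction and main results}

The Wiener--Hopf factorisation writes the characteristic exponent of a real-valued L\'evy process as $\kappa(-ir)\hat\kappa(ir)$, where $1/\kappa$ and $1/\hat\kappa$ are the Laplace transforms of the potentials of the two ladder height processes. For a stable process these potentials are powers, and they govern the passage out of a half-line. Passage out of a ball is governed by a second, `deep' factorisation. It belongs to the Markov additive process (MAP) which describes the logarithm of the norm of the process together with its direction.

In dimension one the deep factors are $2\times2$ matrices. They were found by Kyprianou \cite{K}, and their inverses, the ladder potentials, by Kyprianou, Rivero and \c{S}eng\"ul \cite{KRS}. Kyprianou, Rivero and Satitkanitkul \cite{KRSa} then treated the isotropic process in dimension $d\ge2$. To our knowledge these are the only stable processes for which the factors are known. The three papers start from previously known entrance and exit laws for a ball and make use of spatial inversion. Neither tool is available for a general stable process in $\R^d$. Our aim is to obtain the factorisation without them.

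Throughout, $(X,\P_x)$ is a strictly $\alpha$-stable process in $\R^d$, with $d\ge1$ and $\alpha\in(0,2)$, and $\E_0[e^{i\eta\cdot X_t}]=e^{-t\Psi(\eta)}$. We write $\B$ for the open unit ball, $\Sp$ for the unit sphere, $d\theta$ for surface measure (counting measure if $d=1$) and $\arg x=x/|x|$. Our standing assumption is that
\[
\Re\Psi(\theta)>0\quad\text{and}\quad \rho(\theta):=\P_0(\theta\cdot X_1>0)\in(0,1)\qquad\text{for all }\theta\in\Sp .
\]
The first condition is non-degeneracy. The second excludes monotone projections and is automatic when $\alpha\ge1$. The spectral measure may be singular. We can then write
\[
\Psi(r\theta)=r^\alpha a(\theta)e^{-i\pi\beta(\theta)},\qquad \beta(\theta)=\alpha\big(\rho(\theta)-\tfrac12\big),\qquad r>0,
\]
where $a>0$ is even, $\beta$ is odd, both are continuous, and $|\beta|<\frac12\min(1,\alpha)$. We put
\[
\gamma=\tfrac\alpha2+\beta=\alpha\rho,\qquad \hat\gamma=\tfrac\alpha2-\beta,\qquad \nu=\tfrac12(d+\alpha-1),
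\]
and often omit the argument $\theta$. A hat always marks the corresponding object for $-X$.

We say that $X$ has \emph{affine positivity} if $\beta(\theta)=v\cdot\theta$ for some $v\in\R^d$. This is always so when $d=1$, and it holds with $v=0$ for every symmetric process. Skewed examples with $d\geq2$ are given in Remark \ref{rem:examples}. Two families of functions will recur:
\[
b_p(t;\beta)=\frac{(1-t)^{p-1+\beta}(1+t)^{p-1-\beta}}{\Gamma(p+\beta)\Gamma(p-\beta)}\1_{\{|t|<1\}},
\qquad
W_k=\frac{a}{\Gamma(\nu+k+\beta)\Gamma(\nu+k-\beta)} .
\]
The \emph{projection} $R_\omega u$ of a compactly supported measure or distribution $u$ in the direction $\omega\in\Sp$ is its image under $x\mapsto\omega\cdot x$. The pairing $\langle\cdot,\cdot\rangle$ is bilinear.

\subsection{Results on fluctuations of stable processes}

Let $\tau$ be the exit time from $\B$ and let $Gg(x)=\E_x\int_0^\tau g(X_t)\,dt$. Let $Z_t$ be the \emph{point of furthest reach} by time $t$, that is, a point of largest norm in the closure of $\{X_s:s\le t\}$. We shall see that it is almost surely unique for almost every starting point. Our first result says that the starting point and the current position decouple at $Z_t$.

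\begin{theorem}[Splitting at the point of furthest reach]\label{thm:split}
For each $\theta\in\Sp$ there is a finite non-zero measure $M_\theta$ on $\B\setminus\{0\}$ such that
\begin{equation}\label{eq:M}
M_\theta(g)=\sqrt{a(\theta)}\,\Gamma(1+\gamma(\theta))\lim_{\delta\downarrow0}\delta^{-\gamma(\theta)}\,Gg((1-\delta)\theta),\qquad g\in C(\overline\B).
\end{equation}
Moreover, for every measurable $F\ge0$,
\begin{equation}\label{eq:split}
\int_{\R^d}dx\int_0^\infty\E_x[F(x,Z_t,X_t)]\,dt
=\int_0^\infty r^{d+\alpha-1}dr\int_\Sp d\theta\iint F(rx,r\theta,ry)\,\hat M_\theta(dx)M_\theta(dy).
\end{equation}
\end{theorem}

Identity \eqref{eq:split} may be read as a pathwise form of Hadamard's variational formula for the Green function. Boundary limits such as \eqref{eq:M} were obtained analytically, with H\"older estimates, by Dipierro, Ros-Oton, Serra and Valdinoci \cite{DRSV}. The constant $a\Gamma(1+\gamma)\Gamma(1+\hat\gamma)$ implicit in \eqref{eq:split} is the one in their integration by parts formula. Our proof does not use their results.

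The next identity is the simplest by-product of our computation of $M_\theta$.

\begin{prop}[Mean exit time]\label{prop:exit}
Suppose that $X$ has affine positivity. For every $\omega\in\Sp$, the projection of the measure $\E_x[\tau]\,dx$ in the direction $\omega$ has density
\[
\frac{2(2\pi)^{d-1}}{\Gamma(d+\alpha)\int_\Sp W_1\,d\theta}\;b_{\nu+1}(t;\beta(\omega)).
\]
\end{prop}

\subsection{Results on the deep factorisation}

In this subsection we suppose that $\alpha<d$, which is no restriction when $d\ge2$. For $d=1\le\alpha$ see Remark \ref{rem:one}. By the Lamperti--Kiu transform \cite{ACGZ}, there is a MAP $(\xi,\Theta)$ on $\R\times\Sp$ such that
\[
X_t=e^{\xi_{\varphi(t)}}\Theta_{\varphi(t)},\qquad \varphi(t)=\inf\Big\{s:\int_0^se^{\alpha\xi_u}du>t\Big\}.
\]
Let $L$ be a local time of the MAP at the maximum of $\xi$ (see Section \ref{sec:ladder}). The ascending ladder MAP $(H,\Theta^+)$ is $(\xi,\Theta)$ time-changed by the inverse of $L$. Define kernels on $\Sp$ by
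\[
\bR(\lambda)\phi(\omega)=\bE_{0,\omega}\int_0^\infty e^{-\lambda\xi_t}\phi(\Theta_t)\,dt,\qquad
\bU(\lambda)\phi(\omega)=\bE_{0,\omega}\int_0^\infty e^{-\lambda H_t}\phi(\Theta^+_t)\,dt .
\]
In the notation of \cite{KRS} these are $-\bm F(-\lambda)^{-1}$ and $\bm\kappa^{-1}(\lambda)$. We are free to multiply $dL$ by a positive function of $\Theta$, which is the counterpart of the free diagonal matrix in \cite{KRS}. Identities between functions on $\Sp$ hold almost everywhere, and transposes are taken with respect to $d\theta$. For a function $\chi$ on $\Sp$, let
\[
\chi_\lambda(x)=|x|^{\lambda-d}\chi(\arg x).
\]

\begin{theorem}[Deep factorisation]\label{thm:fact}
The local times for $X$ and $-X$ can be normalised so that, for $\lambda>0$ and measurable $\chi\geq0$,
\begin{equation}\label{eq:UM}
\bU(\lambda)^T\chi(\theta)=\hat M_\theta(\chi_\lambda),\qquad \hat\bU(\lambda)^T\chi(\theta)=M_\theta(\chi_\lambda).
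\end{equation}
With this normalisation we have, on bounded functions,
\begin{equation}\label{eq:fact}
\bR(\lambda)=\bU(\lambda)\,\hat\bU(d-\alpha-\lambda)^T,\qquad 0<\Re\lambda<d-\alpha .
\end{equation}
\end{theorem}

We keep this normalisation from now on. Since $\hat\bU$ is obtained from $\bU$ by changing the sign of $\beta$, it remains to compute $\bU$. Let $\Pi_k$ be the space of restrictions to $\Sp$ of real polynomials of degree at most $k$, with $\Pi_{-1}=\{0\}$, and let $\mathcal P_k$ be the space of real homogeneous polynomials of degree $k$. Put
\[
\mathcal V_k=\Big\{q\in\Pi_k:\int_\Sp q\,p\,W_k\,d\theta=0\ \text{ for all }p\in\Pi_{k-1}\Big\}.
\]
On the sphere $\Pi_k=\mathcal P_k\oplus\mathcal P_{k-1}$, and this sum is orthogonal because $W_k$ is even. We may therefore regard $\mathcal V_k$ as a subspace of $\mathcal P_k$. Write ${}_2\tilde F_1(a_1,a_2;c;z)={}_2F_1(a_1,a_2;c;z)/\Gamma(c)$ and
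\[
\Gamma_\ell(\lambda)=\Gamma\Big(\frac{\lambda+\ell}2\Big)\Gamma\Big(\frac{\lambda-d-\ell}2+1\Big).
\]
The following is our main result. Removable singularities in $\lambda$ are understood to be removed.

\begin{theorem}[The factors in closed form]\label{thm:main}
Suppose that $X$ has affine positivity. The functions
\[
\phi_q=\frac{2^{-\beta}\sqrt a\;q}{\Gamma(\nu+k-\beta)},\qquad q\in\mathcal V_k,\quad k\ge0,
\]
span a dense subspace of $C(\Sp)$. For $q\in\mathcal V_k$, the signed measure $\hat M[\phi_q]:=\int_\Sp\phi_q(\theta)\hat M_\theta\,d\theta$ has projections
\begin{equation}\label{eq:proj}
R_\omega\hat M[\phi_q]=\pi^{(d-1)/2}\,2^{1-k-\alpha/2}\,q(\omega)\,(-\partial_t)^kb_{\nu+k}(t;\beta(\omega))\,dt .
\end{equation}
For every spherical harmonic $Y$ of degree $\ell$ and $\Re\lambda>0$,
\begin{multline}\label{eq:main}
\langle Y,\bU(\lambda)\phi_q\rangle=\frac{2^{\lambda-d+1-k-\alpha/2}}{\sqrt\pi}\,\Gamma_\ell(\lambda)\\
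\times\int_\Sp\frac{Y\,q}{\Gamma(\nu+k-\beta)}\;{}_2\tilde F_1\big(1-\nu-k+\beta,\ \lambda-d+1-k;\ \lambda-d+1+\nu+\beta;\ -1\big)\,d\theta .
\end{multline}
\end{theorem}

For a symmetric process we have $a=\Psi$ on $\Sp$, the $\mathcal V_k$ are the spaces of orthogonal polynomials for the single weight $\Psi$, and only gamma functions remain.

\begin{cor}[Symmetric processes]\label{cor:sym}
Suppose that $X$ is symmetric. Let $q\in\mathcal V_k$ and let $q=\sum_\ell q^{(\ell)}$, $\ell=k,k-2,\dots$, be its expansion in spherical harmonics. Then, for $\Re\lambda>0$,
\begin{equation}\label{eq:sym}
\bU(\lambda)\big[\sqrt\Psi\,q\big]=2^{-\alpha/2}\sum_{\ell}
\frac{\Gamma(\frac{\lambda+\ell}2)\,\Gamma(\frac{\lambda-d-\ell}2+1)}{\Gamma(\frac{\lambda+\alpha+k}2)\,\Gamma(\frac{\lambda-d-k}2+1)}\;q^{(\ell)} .
\end{equation}
The potential density of the ladder MAP is given by
\begin{equation}\label{eq:dens}
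\int_0^\infty\bE_{0,\omega}\big[(\sqrt\Psi q)(\Theta_t^+);H_t\in dy\big]dt
=\frac{2^{1-k-\alpha/2}}{\Gamma(k+\frac\alpha2)}\;q(-\nabla)(1-|x|^2)^{k-1+\alpha/2}\Big|_{x=e^{-y}\omega}\,dy .
\end{equation}
The inverse $\bm\kappa(\lambda)$ of the map \eqref{eq:sym} is also explicit. If $Y$ is a spherical harmonic of degree $\ell$, and $Y=\sum_kY^{[k]}$ with $Y^{[k]}\in\mathcal V_k$, $k=\ell,\ell-2,\dots$, then
\begin{equation}\label{eq:kappa}
\bm\kappa(\lambda)Y=2^{\alpha/2}\sqrt\Psi\,\sum_{k}
\frac{\Gamma(\frac{\lambda+\alpha+k}2)\,\Gamma(\frac{\lambda-d-k}2+1)}{\Gamma(\frac{\lambda+\ell}2)\,\Gamma(\frac{\lambda-d-\ell}2+1)}\;Y^{[k]} .
\end{equation}
\end{cor}

In the isotropic case of \cite{KRSa}, $\mathcal V_k$ is the space of spherical harmonics of degree $k$, and both sums have a single term.

\begin{rem}\label{rem:one}
When $d=1$ only $k=0$ and $k=1$ occur. Write $\rho=\rho(1)$ and $\hat\rho=1-\rho$. Solving the two equations \eqref{eq:proj} gives
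\[
\hat M_1(dx)=\frac{(1-x)^{\alpha\rho-1}(1+x)^{\alpha\hat\rho}}{\sqrt a\,2^{\alpha\hat\rho}\,\Gamma(\alpha\rho)}\,dx,\qquad
\hat M_{-1}(dx)=\frac{(1+x)^{\alpha\hat\rho-1}(1-x)^{\alpha\rho}}{\sqrt a\,2^{\alpha\rho}\,\Gamma(\alpha\hat\rho)}\,dx,
\]
and \eqref{eq:UM} becomes the matrix $\bm\kappa^{-1}$ of \cite{KRS} for $\alpha<1$. The proof of \eqref{eq:proj} does not use $\alpha<d$, and the proof of \eqref{eq:UM} needs only that the origin is polar. The same formula therefore holds for $\alpha=1$. For $\alpha>1$ the MAP sees $X$ only until it hits the origin, which accounts for the additional subtracted matrix in \cite{KRS}.
\end{rem}

\begin{rem}\label{rem:examples}
Let $d\ge2$ and $\alpha\ne1$. The L\'evy density $|x|^{-d-\alpha}j(\arg x)$ gives
$\Psi(\theta)=-\Gamma(-\alpha)\int_\Sp(-i\theta\cdot\omega)^\alpha j(\omega)\,d\omega$.
By the Funk--Hecke formula \eqref{eq:FH}, the map $j\mapsto\Psi$ multiplies spherical harmonics of degree $\ell$ by non-zero numbers which decay like a power of $\ell$. It is thus an automorphism of $C^\infty(\Sp)$. Hence every smooth even $a$ close to $1$ in $C^\infty(\Sp)$, together with every small $v$, comes from some $j>0$ and so from a stable process with affine positivity.
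\end{rem}

Without affine positivity we do not have a closed form, but the factors can still be written in terms of $\Psi$. Let $(q_{nj})_j$ be a basis of $\mathcal P_n$ which is orthonormal in $L^2(\Sp,\Re\Psi\,d\theta)$, and let $\mu_n=n+(d+\alpha)/2$. Define functions $e_{nj}$ and an infinite matrix $\bS$ by
\[
e_{nj}=\frac{\sqrt{2\mu_n}\;q_{nj}(-\nabla)(1-|x|^2)_+^{n+\alpha/2}}{2^{n+\alpha/2}\,\Gamma(n+1+\frac\alpha2)},\qquad
\bS_{nj,ml}=\frac{4\sqrt{\mu_m\mu_n}}{\pi(\mu_m^2-\mu_n^2)}\int_\Sp q_{nj}\,q_{ml}\Im\Psi\,d\theta,
\]
with $\bS_{nj,ml}=0$ if $m=n$. Let $\mathbf c(f)=(\langle f,e_{nj}\rangle)_{n,j}$ and $\vartheta=\pi\max|\beta|<\pi/2$.

\begin{theorem}[The factors in general]\label{thm:general}
The matrix $\bS$ is bounded on $\ell^2$, and
\[
(\bI+\bS)^{-1}=\cos^2\vartheta\sum_{m\ge0}(\sin^2\vartheta\;\bI-\cos^2\vartheta\;\bS)^m ,
\]
where the $m$-th term has norm at most $\sin^m\vartheta$. For $f,g\in L^2(\B)$ we have
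$\langle f,Gg\rangle=\mathbf c(f)^T(\bI+\bS)^{-1}\mathbf c(g)$.
For $\chi,\phi\in C(\Sp)$ and $\Re\lambda>d$,
\begin{equation}\label{eq:general}
\langle\chi,\bU(\lambda)\phi\rangle=\lim_{s\to\infty}\mathbf c(\chi_\lambda)^T\,(\bI+\bS)^{-1}\,\mathbf c\big((s^{1+\hat\gamma}\sqrt a\,\phi)_s\big).
\end{equation}
\end{theorem}

These values of $\lambda$ determine the ladder potential. Finally, the hypothesis of Theorem \ref{thm:main} is necessary for even one formula of the shape \eqref{eq:proj} to hold. This does not rule out closed forms of another kind.

\begin{prop}\label{prop:sharp}
Suppose that a non-zero compactly supported distribution has projections $c(\omega)(-\partial_t)^kb_{\nu+k}(t;\beta(\omega))$, $\omega\in\Sp$, for some $k\ge0$ and some function $c$. Then $X$ has affine positivity.
\end{prop}

\subsection{Outline of the paper}

Section \ref{sec:exc} collects what we need about excursions from the maximum in a fixed direction, and constructs $M_\theta$. Section \ref{sec:split} passes from directional to radial maxima and proves Theorem \ref{thm:split}. Section \ref{sec:ladder} introduces the ladder MAP and proves Theorem \ref{thm:fact}. Theorem \ref{thm:main}, Corollary \ref{cor:sym} and Proposition \ref{prop:exit} are proved in Section \ref{sec:affine}, and Theorem \ref{thm:general} and Proposition \ref{prop:sharp} in Section \ref{sec:general}.

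\section{Excursions from a directional maximum}\label{sec:exc}

Fix $\theta\in\Sp$ and call $\dep(y)=-\theta\cdot y$ the depth of $y$. The process $\theta\cdot X$ is stable with exponent $a(-ir)^\gamma(ir)^{\hat\gamma}$, and $0$ is regular for both half-lines. Let $N_\theta$ be the It\^o measure of the $\R^d$-valued paths $Y_s=X_{g+s}-X_g$, $0\le s<\zeta$, where $(g,g+\zeta)$ runs over the excursion intervals of $\theta\cdot X$ below its supremum. Under $N_\theta$ the path starts from $0$ and is strong Markov, with the transitions of $X$ killed on leaving $\{\dep>0\}$. The ladder height process of $\theta\cdot X$ is $\gamma$-stable, so the image of $N_\theta$ under $Y\mapsto(cY_{c^{-\alpha}s})_s$ is $c^\gamma N_\theta$.

Let $Q_\theta$ be the measure on pairs $(K,y)$, with $K$ compact and $y\in K$, given by
\[
Q_\theta[F(K,y)]=N_\theta\int_0^\zeta F\big(\overline{\{Y_u:u\le s\}},\,Y_s\big)\,ds .
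\]
Let $\hat Q_\theta$ be the same measure for $-X$ and the same direction $\theta$, with generic point $(\hat K,\hat y)$. For $c>0$,
\begin{equation}\label{eq:scale}
Q_\theta[F(K,y)]=c^{\hat\gamma}Q_\theta[F(cK,cy)],\qquad \hat Q_\theta[F(\hat K,\hat y)]=c^{\gamma}\hat Q_\theta[F(c\hat K,c\hat y)].
\end{equation}

Let $K_t$ be the closed range of $X$ on $[0,t]$, and let $p_t^\theta$ be the almost surely unique point of $K_t$ which maximises $\theta\cdot p$. We use the classical splitting at the maximum in the following form: $N_\theta$ and $\hat N_\theta$ can be normalised so that, for $F\geq 0$,
\begin{gather}
\int_0^\infty\E_0\big[F(K_t-p_t^\theta,\,-p_t^\theta,\,X_t-p_t^\theta)\big]dt=\hat Q_\theta\otimes Q_\theta\big[F(\hat K\cup K,\hat y,y)\big],\label{eq:dirsplit}\\
\hat Q_\theta(\dep(\hat y)<u)=\frac{u^{\gamma}}{\sqrt a\,\Gamma(1+\gamma)},\qquad
Q_\theta(\dep(y)<u)=\frac{u^{\hat\gamma}}{\sqrt a\,\Gamma(1+\hat\gamma)}.\label{eq:norm}
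\end{gather}
To see this, stop $X$ at an independent exponential time of rate $\mathsf q$. The path is continuous at the unique time when $\theta\cdot X$ is maximal, and the paths read backwards and forwards from that time are independent; see \cite[Lemma VI.6]{B} and, for the vector-valued version, \cite[Sections 2 and 6]{IT}. By the compensation formula, the forward path has law proportional to $N_\theta\int_0^\zeta e^{-\mathsf qs}(\cdot)\,ds$. By time reversal, the same holds for the backward path with $\hat N_\theta$. By scaling, the product of the two total masses is a constant multiple of $1/\mathsf q$. Letting $\mathsf q\downarrow0$ gives \eqref{eq:dirsplit} up to a constant. Finally, the Wiener--Hopf factorisation of $\theta\cdot X$ gives
\[
\int_0^\infty\E_0\big[e^{-\lambda\dep(-p_t^\theta)-\mu\dep(X_t-p_t^\theta)}\big]dt=a^{-1}\lambda^{-\gamma}\mu^{-\hat\gamma},
\]
so the normalisation \eqref{eq:norm} is possible and makes that constant equal to one.

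For a compact set $K\subset\{\dep\ge0\}$, define
\[
D_\varepsilon(K)=\varepsilon^{-1}\inf\{\dep(p):p\in K,\ |p|>\varepsilon\},\qquad
r^*(K)=\sup_{p\in K\setminus\{0\}}\frac{|p|^2}{2\dep(p)} .
\]
Note that $r\theta+K\subset r\overline\B$ if and only if $r^*(K)\le r$. The next lemma shows that excursions keep away from the hyperplane, well enough to start inside a tangent ball.

\begin{lemma}\label{lem:depth}
For each $u>0$ there is a constant $C=C(\theta,u)$ such that
\begin{equation}\label{eq:depth}
Q_\theta\big(D_\varepsilon(K)<h,\ \dep(y)<u\big)\le Ch^\gamma\qquad\text{for all }\varepsilon,h>0 .
\end{equation}
Moreover, $Q_\theta(r^*(K)\le r)=c\,r^{\hat\gamma}$ for some $c=c(\theta)\in(0,\infty)$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the time at which $Y$ enters the open set $\{p:|p|>\varepsilon,\ \dep(p)<h\varepsilon\}$. By scaling,
\[
N_\theta(\sigma<\zeta)\le N_\theta\Big(\sup_{s<\zeta}|Y_s|>\varepsilon\Big)=C_1\varepsilon^{-\gamma},
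\]
and $C_1<\infty$ because $X$ is c\`adl\`ag. Suppose that $X$ starts at depth at most $h\varepsilon$. By \eqref{eq:dirsplit} and \eqref{eq:norm}, the expected time it spends in $\{\dep<u\}$ before leaving $\{\dep>0\}$ is at most
\[
\hat Q_\theta(\dep(\hat y)\le h\varepsilon)\,Q_\theta(\dep(y)<u)=C_2(h\varepsilon)^\gamma .
\]
The strong Markov property at $\sigma$ gives \eqref{eq:depth}.

By the Borel--Cantelli lemma, $Q_\theta$-almost every $K$ satisfies $D_{2^{-j}}(K)\ge2^{-j}$ for all large $j$. Then $\dep(p)\ge|p|^2/4$ for all $p\in K$ near $0$, and the depth is bounded below on the rest of $K$. Hence $r^*(K)<\infty$ almost everywhere. The formula $c\,r^{\hat\gamma}$ follows from \eqref{eq:scale}, and we have just seen that $c>0$. Since $r^*(K)\le1$ forces $\dep(y)\le2$, we also have $c<\infty$.
\end{proof}

We now define
\[
M_\theta(g)=Q_\theta[g(\theta+y);\ r^*(K)<1].
\]
By Lemma \ref{lem:depth} and \eqref{eq:norm}, this is a finite non-zero measure on $\B\setminus\{0\}$, and its mass is bounded uniformly in $\theta$. The set $\{r^*(K)=1\}$ is null.

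\begin{lemma}\label{lem:bdry}
The limit \eqref{eq:M} holds. Moreover, $|Gg((1-\delta)\theta)|\le C\|g\|_\infty\delta^{\gamma(\theta)}$ for $0<\delta\le1$, with $C$ independent of $\theta$.
\end{lemma}

\begin{proof}
By quasi-left-continuity, the event $\{t<\tau\}$ agrees almost surely with $\{K_t\subset\B\}$. Apply \eqref{eq:dirsplit} and rescale $(\hat K,\hat y)$ by $\delta$. With $e=\theta+\hat y$ and $z=\theta-\delta e$, we get
\[
\delta^{-\gamma}Gg((1-\delta)\theta)=\hat Q_\theta\otimes Q_\theta\big[g(z+y);\ z+\delta\hat K\subset\B,\ z+K\subset\B\big].
\]
The integrand vanishes unless $\dep(\hat y)<1$ and $\dep(y)<2$. By \eqref{eq:norm} this set has finite mass, uniformly in $\theta$, which gives the bound.

On this set $\theta\cdot e>0$. As $\hat K$ is bounded and $\theta\cdot(e-p)\ge\theta\cdot e$ for $p\in\hat K$, we have $z+\delta\hat K\subset\B$ for small $\delta$. If $r^*(K)>1$, then $z+K\not\subset\B$ for small $\delta$. If $r^*(K)<1$, then $\theta+K\subset\B\cup\{\theta\}$. For small $\delta$, the shift by $-\delta e$ moves all points of $\overline\B$ in a fixed neighbourhood of $\theta$ into $\B$, and the rest of $\theta+K$ is at a positive distance from $\Sp$. Hence $z+K\subset\B$ for small $\delta$. By dominated convergence the limit is $\hat Q_\theta(\dep(\hat y)<1)M_\theta(g)$, which is \eqref{eq:M}.
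\end{proof}

\section{Proof of Theorem \ref{thm:split}}\label{sec:split}

A point of furthest reach is a maximum in its own direction. We shall change variables from the starting point to the point of furthest reach, and show that the Jacobian is one.

Let $K$ be a non-empty compact set. Let $E$ be the set of $z\ne0$ such that $z+K-p\subset|z|\overline\B$ for some $p\in K$. This set is closed in $\R^d\setminus\{0\}$. For $z\in E$, the point $p=p(z)$ is the unique maximiser of $z\cdot p$ over $K$.

\begin{lemma}\label{lem:jac}
For almost every $x$, the set $x+K$ has a unique point $Z(x)$ of largest norm. Suppose that, for almost every $z\in E$, the quantity $D_\varepsilon(K-p(z))$, computed in the direction $\arg z$, does not tend to $0$ as $\varepsilon\downarrow0$. Then, for measurable $F\ge0$,
\[
\int_{\R^d}F(x,Z(x))\,dx=\int_EF(z-p(z),z)\,dz .
\]
\end{lemma}

\begin{proof}
Each point of largest norm in $x+K$ is a subgradient at $x$ of the convex function $\frac12\max_{p\in K}|x+p|^2$. This gives the first claim.

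Put $T(z)=z-p(z)$ for $z\in E$. Then $T^{-1}(x)$ is the set of non-zero points of largest norm in $x+K$. Let $z,z'\in E$, with corresponding points $p,p'$ and images $x,x'$. Adding the inequalities $|x+p|^2\ge|x+p'|^2$ and $|x'+p'|^2\ge|x'+p|^2$ gives $(x-x')\cdot(p-p')\ge0$. Hence $|x-x'|\le|z-z'|$, and $T$ extends to a Lipschitz map of $\R^d$. The area formula yields
\[
\int_{\R^d} F(x,Z(x))\,dx=\int_EF(T(z),z)\,|\det T'(z)|\,dz .
\]

Let $z$ be a density point of $E$ at which $T$ is differentiable, let $A=I-T'(z)$, and let $e\in\R^d$. There are points $z_s\in E$ with $z_s=z+se+o(s)$ as $s\to0$ from either side, and then
\[
p(z_s)-p(z)=sAe+o(s).
\]
Since $z\cdot(p(z_s)-p(z))\le0$ for both signs of $s$, we have $z\cdot Ae=0$. If $Ae\ne0$, the choice $s=2\varepsilon/|Ae|$ gives a point of $K-p(z)$ with norm $2\varepsilon+o(\varepsilon)$ and depth $o(\varepsilon)$, so that $D_\varepsilon(K-p(z))\to0$. Therefore $T'=I$ almost everywhere on $E$.
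\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Only \eqref{eq:split} remains to be proved. Fix $\theta$ and $u>0$, and note that $D_\varepsilon(\hat K\cup K)=\min(D_\varepsilon(\hat K),D_\varepsilon(K))$. By \eqref{eq:depth}, applied to $X$ and $-X$, and by Fatou's lemma, the set
\[
\{D_\varepsilon(\hat K\cup K)\to0,\ \dep(\hat y)<u,\ \dep(y)<u\}
\]
has $\hat Q_\theta\otimes Q_\theta$-mass at most $C(h^\gamma+h^{\hat\gamma})$ for every $h>0$. It is therefore null. By \eqref{eq:dirsplit} and Fubini's theorem, $K_t$ satisfies the hypothesis of Lemma \ref{lem:jac} almost everywhere for $dt\otimes\P_0$. Writing $z=r\theta$, we find that the left-hand side of \eqref{eq:split} equals
\begin{align*}
&\int_0^\infty r^{d-1}dr\int_\Sp d\theta\int_0^\infty\E_0\big[F(r\theta-p_t^\theta,\,r\theta,\,r\theta+X_t-p_t^\theta);\ r^*(K_t-p_t^\theta)\le r\big]dt\\
&\qquad=\int_0^\infty r^{d-1}dr\int_\Sp d\theta\ \hat Q_\theta\otimes Q_\theta\big[F(r\theta+\hat y,\,r\theta,\,r\theta+y);\ r^*(\hat K)\le r,\ r^*(K)\le r\big].
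\end{align*}
Rescaling both pairs by $r$ with \eqref{eq:scale} produces the factor $r^{\gamma+\hat\gamma}=r^\alpha$ and gives \eqref{eq:split}.
\end{proof}

\section{The ladder height process and the proof of Theorem \ref{thm:fact}}\label{sec:ladder}

We construct the local time from an exit system, as in \cite[Section 2]{KRSa}. Let $\bar\xi$ be the running supremum of $\xi$. The process $(\bar\xi-\xi,\Theta)$ is strong Markov. Since $\rho(\theta)>0$, the process $X$ started at $\theta$ enters $\{x:\theta\cdot x>1\}$ immediately. Hence every point of $\{0\}\times\Sp$ is regular for that set.

Maisonneuve's theorem \cite{M} now supplies a continuous additive functional $L^0$, carried by $\{\xi=\bar\xi\}$, and non-zero excursion measures $\mathbb N_\theta$, such that
\[
\bE\sum_gA_g\,F(\epsilon^g)=\bE\int_0^\infty A_s\,\mathbb N_{\Theta_s}(F)\,dL^0_s
\]
for optional $A\ge0$ and measurable $F\ge0$. Here $\epsilon^g=\xi_{g+\cdot}-\xi_g$ is the excursion below the maximum which starts at time $g$, and the sum is over the starting times with $\xi_g=\bar\xi_g$.

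For almost every starting point, these excursions account for almost all times. Indeed, $M_\theta$ lives on the open ball, so \eqref{eq:split} shows that $\{t:|X_t|=|Z_t|\}$ is almost surely Lebesgue-null. By the compensation formula, $X$ therefore never jumps from a radial maximum, and every excursion starts with $\xi_g=\bar\xi_g$.

\begin{proof}[Proof of Theorem \ref{thm:fact}]
During the excursion starting at $g$ we have $Z_t=e^{\xi_g}\Theta_g$. In the time scale of $X$, this excursion lasts $e^{\alpha\xi_g}\int_0^\zeta e^{\alpha\epsilon^g_s}ds$. Put $c(\theta)=\mathbb N_\theta\int_0^\zeta e^{\alpha\epsilon_s}ds>0$, and normalise the local time by
\[
dL_s=\frac{c(\Theta_s)}{M_{\Theta_s}(1)}\,dL^0_s .
\]
The exit formula gives, for almost every $x$ and for $\phi\geq0$,
\[
|x|^{-\lambda}\,\bU(\lambda)\phi(\arg x)=\E_x\int_0^\infty|Z_t|^{-\lambda-\alpha}\,\frac{\phi(\arg Z_t)}{M_{\arg Z_t}(1)}\,dt .
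\]
Multiply by $f(x)=\chi_\lambda(x)\1_{\{1<|x|<e\}}$, integrate, and use \eqref{eq:split}. Since $\int_0^\infty\1_{\{1<r|x|<e\}}\,dr/r=1$, the result is
\[
\langle\chi,\bU(\lambda)\phi\rangle=\int_\Sp\phi(\theta)\hat M_\theta(\chi_\lambda)\,d\theta .
\]
This is finite for $\lambda=d$ and $\chi=\phi=1$, so $L$ is finite at finite times. We have proved \eqref{eq:UM} for $X$, and the same argument applies to $-X$.

By the Lamperti--Kiu transform,
\[
|x|^{-\lambda}\bR(\lambda)\phi(\arg x)=\E_x\int_0^\infty\phi_{d-\alpha-\lambda}(X_t)\,dt .
\]
Integrating against the same $f$ and using \eqref{eq:split} gives
\[
\langle\chi,\bR(\lambda)\phi\rangle=\int_\Sp\hat M_\theta(\chi_\lambda)\,M_\theta(\phi_{d-\alpha-\lambda})\,d\theta,
\]
which is \eqref{eq:fact} for real $\lambda$ and non-negative functions.

To pass to complex $\lambda$ and bounded functions, it suffices to check that $\langle1,\bR(\lambda)1\rangle<\infty$ for $0<\lambda<d-\alpha$. This quantity is the integral of the radial function $y\mapsto\int_\Sp|\omega+y|^{-\lambda-\alpha}d\omega$ against the potential measure of $X$. That measure gives mass $r^\alpha\E_0|X_1|^{-\alpha}$ to $r\B$, which is finite because $X_1$ has a bounded density and $\alpha<d$. Hence $\langle1,\bR(\lambda)1\rangle$ is a multiple of $\int_{\R^d}|y|^{\alpha-d}|\omega+y|^{-\lambda-\alpha}dy<\infty$.
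\end{proof}

\section{Results for affine positivity}\label{sec:affine}

We shall solve the Dirichlet problem in $\B$ for polynomial data and read off $M_\theta$ from the boundary behaviour of the solutions. That fractional operators send suitably weighted polynomials on a ball to polynomials is a familiar principle. See \cite{DKK} for the isotropic case, \cite{AJS} for ellipsoids, and \cite{W} for an early use of plane waves with anisotropic kernels in elasticity. Here we adapt it to a boundary exponent which varies with the direction.

Let $\mathcal Fu(\eta)=\int e^{-i\eta\cdot x}u(x)\,dx$. Let $\mathcal H$ be the space of real functions in $H^{\alpha/2}(\R^d)$ which vanish off $\B$. By dilation and mollification, $C_c^\infty(\B)$ is dense in $\mathcal H$. Whether or not $X$ has affine positivity,
\[
\mathcal E(u,f)=(2\pi)^{-d}\int_{\R^d}\Psi\,\mathcal Fu\,\overline{\mathcal Ff}\,d\eta,\qquad u,f\in\mathcal H,
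\]
is the Dirichlet form of $X$ killed at $\tau$; see \cite[Section 3.5]{O}. It is bounded and coercive on $\mathcal H$. Thus, for $g\in L^2(\B)$,
\begin{equation}\label{eq:weak}
Gg\text{ is the unique }u\in\mathcal H\text{ such that }\mathcal E(u,f)=\langle g,f\rangle\text{ for all }f\in C_c^\infty(\B).
\end{equation}
Let $D_p^\beta$ be the Fourier multiplier on $\R$ with symbol $|r|^{2p}e^{-i\pi\beta\operatorname{sgn}r}$. The function $r\mapsto\mathcal Fu(r\omega)$ is the Fourier transform of $R_\omega u$, so polar coordinates give
\begin{equation}\label{eq:polar}
\mathcal E(u,f)=\frac1{2(2\pi)^{d-1}}\int_\Sp a(\omega)\,\big\langle D_\nu^{\beta(\omega)}R_\omega u,\,R_\omega f\big\rangle\,d\omega .
\end{equation}

We begin with a one-dimensional identity. It is known for operators of order between one and two \cite{EHR,MK}. We need all orders, so we include a proof. As usual, $P_n^{(A,B)}$ denotes the Jacobi polynomial.

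\begin{lemma}\label{lem:jacobi}
Let $p>0$ and let $\beta$ be a number with $|\beta|<\min(p,\frac12)$. On $(-1,1)$, the distribution $D_p^\beta(-\partial)^nb_{p+n+1}(\cdot\,;\beta)$ equals the polynomial
\[
\pi^\beta_{n,p}:=\frac{2^n\,\Gamma(2p+n+1)}{\Gamma(p+n+1+\beta)\Gamma(p+n+1-\beta)}\,P_n^{(p-\beta,\,p+\beta)} .
\]
\end{lemma}

\begin{proof}
Let $w(t)=(1-t)^A(1+t)^B\1_{\{|t|<1\}}$, let $\sigma=A+B$, and let $D$ have symbol $(-ir)^A(ir)^B$. We first show that $Dw=\Gamma(\sigma+1)$ on $(-1,1)$. If $A,B,\sigma\in(-1,0)$, then $D$ is convolution with
\[
-\pi^{-1}\Gamma(\sigma+1)\,|t|^{-\sigma-1}\big(\sin(\pi B)\1_{\{t>0\}}+\sin(\pi A)\1_{\{t<0\}}\big).
\]
For $|t|<1$, the function $s\mapsto(s-1)^A(s+1)^B(s-t)^{-\sigma-1}$ is holomorphic off $[-1,1]$ and behaves like $1/s$ at infinity. Collapsing a large circle onto the cut gives
\[
-\sin(\pi B)\int_{-1}^t(t-s)^{-\sigma-1}w(s)\,ds-\sin(\pi A)\int_t^1(s-t)^{-\sigma-1}w(s)\,ds=\pi,
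\]
which is the claim in this range. After testing against $C_c^\infty(-1,1)$, both sides of the claim are holomorphic in the region $\Re A,\Re B,\Re\sigma>-1$, so it holds throughout that region.

Put $f_n^\beta=(-\partial)^nb_{p+n+1}(\cdot\,;\beta)$. Since $\partial^nD_p^\beta(-\partial)^n=D_{p+n}^\beta$, the claim shows that $D_p^\beta f_n^\beta$ is a polynomial on $(-1,1)$, with $n$-th derivative
\[
\frac{\Gamma(2p+2n+1)}{\Gamma(p+n+1+\beta)\Gamma(p+n+1-\beta)} .
\]
This is also the $n$-th derivative of $\pi^\beta_{n,p}$.

By Rodrigues' formula, $f_n^\beta$ is $(1-t)^{p+\beta}(1+t)^{p-\beta}\1_{\{|t|<1\}}$ times a polynomial of degree $n$. Hence, locally uniformly in $\beta$,
\begin{equation}\label{eq:decay}
|\mathcal Ff_n^\beta(r)|\le C(1+|r|)^{-1-p+|\beta|}.
\end{equation}
So $f_n^\beta$ belongs to $H^p(\R)$, and to the closure of $C_c^\infty(-1,1)$ in that space. For $m<n$ we may therefore transpose, and then integrate by parts $n$ times, to get
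\[
\int_{-1}^1(D_p^\beta f_n^\beta)\,f_m^{-\beta}\,dt=\int_{-1}^1f_n^\beta\,(D_p^{-\beta}f_m^{-\beta})\,dt=0 .
\]
Thus $D_p^\beta f_n^\beta$ is orthogonal to all polynomials of lower degree for the weight $(1-t)^{p-\beta}(1+t)^{p+\beta}$, which identifies it.
\end{proof}

For the rest of this section, $\beta(\theta)=v\cdot\theta$. The point of this hypothesis is that beta densities with the required exponents are then the projections of a single object.

\begin{lemma}\label{lem:w}
For $p\ge\nu$ there is a distribution $w_p$, supported in $\overline\B$, such that $R_\omega w_p=b_p(\cdot\,;\beta(\omega))$ for all $\omega\in\Sp$.
\end{lemma}

\begin{proof}
We have $((1-t^2)b_p)'=-2(\beta+pt)b_p$. Hence the moments $m_j=\int t^jb_p(t;\beta)\,dt$ satisfy
\begin{equation}\label{eq:rec}
m_0=2^{2p-1}/\Gamma(2p),\qquad (j+2p)\,m_{j+1}=j\,m_{j-1}-2\beta\,m_j .
\end{equation}
Define $T_j\in\mathcal P_j$ by $T_0=m_0$ and
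\[
(j+2p)\,T_{j+1}(\eta)=j\,(\eta\cdot\eta)\,T_{j-1}(\eta)-2(v\cdot\eta)\,T_j(\eta).
\]
Then $T_j(\omega)$ is the $j$-th moment of $b_p(\cdot\,;\beta(\omega))$, and $|T_j(\eta)|\le C^{j+1}|\eta|^j$ on $\mathbb C^d$. The function $\sum_j(-i)^jT_j(\eta)/j!$ is therefore entire of exponential type. At $\eta=r\omega$ it equals $\int e^{-irt}b_p(t;\beta(\omega))\,dt$, so it is bounded on $\R^d$. By the Paley--Wiener--Schwartz theorem, it is the Fourier transform of a compactly supported distribution, and this distribution has the required projections. A compactly supported distribution whose projections all live on $[-1,1]$ is supported in $\overline\B$, by the support theorem for the Radon transform \cite[Chapter I]{H}.
\end{proof}

For $q\in\mathcal P_n$, set
\[
u_q=q(-\nabla)w_{\nu+n+1},\qquad g_q(x)=\frac1{2(2\pi)^{d-1}}\int_\Sp a(\omega)\,q(\omega)\,\pi^{\beta(\omega)}_{n,\nu}(\omega\cdot x)\,d\omega .
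\]

\begin{lemma}\label{lem:green}
The polynomials $g_q$, for $q\in\mathcal P_n$ and $n\ge0$, span all polynomials. We have $Gg_q=u_q$ and, for almost every $\theta$,
\begin{equation}\label{eq:trace}
M_\theta(g_q)=\frac{2^{\nu+n-\beta(\theta)}\sqrt{a(\theta)}\;q(\theta)}{(2\pi)^{(d-1)/2}\,\Gamma(\nu+n+1-\beta(\theta))}.
\end{equation}
\end{lemma}

\begin{proof}
The polynomial $g_q$ has degree at most $n$, and $q(\nabla)g_q$ is a positive multiple of $\int_\Sp q^2W_{n+1}\,d\theta$. The linear map which sends $q$ to the part of $g_q$ of degree $n$ is therefore an automorphism of $\mathcal P_n$. This gives the first claim.

We have $R_\omega u_q=q(\omega)(-\partial)^nb_{\nu+n+1}(\cdot\,;\beta(\omega))$. By \eqref{eq:decay} and $|v|<\frac12$,
\[
\int_{\R^d}(1+|\eta|)^\alpha|\mathcal Fu_q|^2\,d\eta\le C\int_0^\infty(1+r)^{-2+2|v|}\,dr<\infty ,
\]
so $u_q\in\mathcal H$. If $f\in C_c^\infty(\B)$, then $R_\omega f\in C_c^\infty(-1,1)$. Hence \eqref{eq:polar} and Lemma \ref{lem:jacobi} give $\mathcal E(u_q,f)=\langle g_q,f\rangle$, and $u_q=Gg_q$ by \eqref{eq:weak}.

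To prove \eqref{eq:trace}, take $\phi\in C(\Sp)$. We compute in two ways the limit as $r\to\infty$ of
\[
I(r)=\int_\Sp\phi(\omega)\,e^{-r}r^{\nu+1+\beta(\omega)}\int_\B e^{r\omega\cdot x}u_q(x)\,dx\,d\omega .
\]
The inner integral is $q(\omega)r^n\int e^{rt}b_{\nu+n+1}(t;\beta(\omega))\,dt$. The behaviour of the integrand at $t=1$ gives
\[
I(r)\to\int_\Sp\phi\,q\,\frac{2^{\nu+n-\beta}}{\Gamma(\nu+n+1-\beta)}\,d\omega .
\]
On the other hand, put $x=(1-s/r)\theta$ and note that $\nu+1+\beta=\gamma+1+\frac{d-1}2$. Then
\[
I(r)=\int_\Sp d\theta\int_0^r(1-s/r)^{d-1}e^{-s}\,r^{\gamma(\theta)}Gg_q((1-s/r)\theta)\,J_r(s,\theta)\,ds,
\]
where
\[
J_r(s,\theta)=r^{(d-1)/2}\int_\Sp\phi(\omega)\,r^{v\cdot(\omega-\theta)}\,e^{-(r-s)|\omega-\theta|^2/2}\,d\omega .
\]
The range $s>r/2$ contributes an exponentially small amount. For $s\le r/2$, Laplace's method on the scale $|\omega-\theta|\asymp r^{-1/2}$ shows that $J_r$ is uniformly bounded, and that it tends to $(2\pi)^{(d-1)/2}\phi(\theta)$ for fixed $s$. By Lemma \ref{lem:bdry} and dominated convergence,
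\[
I(r)\to(2\pi)^{(d-1)/2}\int_\Sp\phi(\theta)\,a(\theta)^{-1/2}M_\theta(g_q)\,d\theta .
\]
Comparing the two limits proves \eqref{eq:trace}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exit}]
Take $n=0$ and $q=1$ in Lemma \ref{lem:green}. Then $u_q=w_{\nu+1}$, and $g_q$ is the constant $\Gamma(d+\alpha)\int_\Sp W_1\,d\theta\,/\,(2(2\pi)^{d-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Density.} Let $E_N$ be the span of the functions $q/\Gamma(\nu+k-\beta)$ with $q\in\mathcal V_k$ and $k\le N$. We claim that $E_N=\Pi_N/\Gamma(\nu+N-\beta)$. This is clear for $N=0$. If it holds for $N-1$, then
\[
\Gamma(\nu+N-\beta)\,E_N=(\nu+N-1-\beta)\,\Pi_{N-1}+\mathcal V_N\subset\Pi_N .
\]
The sum is direct. Indeed, if $p\in\Pi_{N-1}$ and $(\nu+N-1-\beta)p\in\mathcal V_N$, then $\int_\Sp(\nu+N-1-\beta)p^2W_N\,d\theta=0$, so $p=0$. The claim follows by counting dimensions.

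Now let $p\in\Pi_m$ and $N\ge m$. The ratio $\Gamma(\nu+N-m-\beta)/\Gamma(\nu-\beta)$ belongs to $\Pi_{N-m}$. Hence $E_N$ contains
\[
\frac{p}{\Gamma(\nu-\beta)}\cdot\frac{N^m\,\Gamma(\nu+N-m-\beta)}{\Gamma(\nu+N-\beta)},
\]
which tends uniformly to $p/\Gamma(\nu-\beta)$ as $N\to\infty$. Polynomials are dense in $C(\Sp)$, and $2^{-\beta}\sqrt a/\Gamma(\nu-\beta)$ is continuous and positive. So the $\phi_q$ span a dense subspace.

\medskip
\emph{Projections.} Let $q\in\mathcal V_k$ and write $p=\nu+k$. Formula \eqref{eq:proj} follows from
\begin{equation}\label{eq:martin}
\hat M[\phi_q]=(2\pi)^{(d-1)/2}\,2^{1-p}\,q(-\nabla)w_p .
\end{equation}
Both sides have compact support, so it suffices to compare them on polynomials. By Lemma \ref{lem:green} for $-X$, it suffices to test against $\hat g_{q'}$ with $q'\in\mathcal P_n$ and $n\geq0$. By \eqref{eq:trace} for $-X$,
\begin{equation}\label{eq:lhs}
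\hat M[\phi_q](\hat g_{q'})=\frac{2^{\nu+n}}{(2\pi)^{(d-1)/2}}\,J,\qquad
J:=\int_\Sp\frac{a\,q\,q'}{\Gamma(\nu+k-\beta)\Gamma(\nu+n+1+\beta)}\,d\theta .
\end{equation}

Suppose that $n<k$. Then $q'\,\Gamma(\nu+k+\beta)/\Gamma(\nu+n+1+\beta)$ belongs to $\Pi_{k-1}$, so $J=0$ by the definition of $\mathcal V_k$. The right-hand side of \eqref{eq:martin} also vanishes on $\hat g_{q'}$, because $q(\nabla)\hat g_{q'}=0$.

Suppose that $m=n-k\ge0$. Lemma \ref{lem:jacobi} gives $\partial^k\pi_{n,\nu}^{-\beta}=\pi_{m,p}^{-\beta}$, and so
\begin{equation}\label{eq:rhs}
\langle q(-\nabla)w_p,\hat g_{q'}\rangle=\frac1{2(2\pi)^{d-1}}\int_\Sp a\,q\,q'\int_{-1}^1\pi^{-\beta}_{m,p}(t)\,b_p(t;\beta)\,dt\,d\omega .
\end{equation}
Put $A=p+\beta>0$ and $B=p-\beta>0$. Rodrigues' formula and $m$ integrations by parts give
\[
\int_{-1}^1P_m^{(A,B)}(t)(1-t)^{A-1}(1+t)^B\,dt=2^{-m}\int_{-1}^1(1-t)^{A-1}(1+t)^{B+m}\,dt=\frac{2^{2p}\,\Gamma(A)\Gamma(B+m+1)}{\Gamma(2p+m+1)} .
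\]
Use this, its mirror image under $t\mapsto-t$, and $1=\frac12(1+t)+\frac12(1-t)$. We find
\[
\int_{-1}^1\pi^{-\beta}_{m,p}(t)\,b_p(t;\beta)\,dt=2^{m+2p-1}\left[\frac1{\Gamma(B)\Gamma(A+m+1)}+\frac{(-1)^m}{\Gamma(A)\Gamma(B+m+1)}\right].
\]
The map $\omega\mapsto-\omega$ exchanges $A$ and $B$, and multiplies $aqq'$ by $(-1)^m$. The two terms therefore contribute equally to \eqref{eq:rhs}, which equals $2^{m+2p-1}(2\pi)^{1-d}J$. Since $m+p=\nu+n$, comparison with \eqref{eq:lhs} proves \eqref{eq:martin}.

\medskip
\emph{The factor.} Let $\sigma=\lambda-d>k$ be real. Integrate $t_+^\sigma$ against \eqref{eq:proj}, and integrate by parts $k$ times. This gives
\begin{equation}\label{eq:mellin}
\int(\omega\cdot x)_+^\sigma\,\hat M[\phi_q](dx)=\pi^{(d-1)/2}\,2^{1-k-\alpha/2}\,q(\omega)\,\frac{\Gamma(\sigma+1)}{\Gamma(\sigma-k+1)}\int_0^1t^{\sigma-k}\,b_{\nu+k}(t;\beta(\omega))\,dt .
\end{equation}
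By Euler's integral,
\begin{equation}\label{eq:euler}
\frac1{\Gamma(\sigma-k+1)}\int_0^1t^{\sigma-k}\,b_{\nu+k}(t;\beta)\,dt
=\frac{{}_2\tilde F_1(1-\nu-k+\beta,\ \sigma+1-k;\ \sigma+1+\nu+\beta;\ -1)}{\Gamma(\nu+k-\beta)} .
\end{equation}
For any $\sigma>0$, the Funk--Hecke formula states that
\begin{equation}\label{eq:FH}
\int_\Sp(\omega\cdot x)_+^\sigma\,Y(\omega)\,d\omega=\frac{\pi^{d/2}\,2^{-\sigma}\,\Gamma(\sigma+1)}{\Gamma_\ell(\sigma+d)}\,|x|^\sigma\,Y(\arg x).
\end{equation}
By \eqref{eq:UM}, $\langle Y,\bU(\lambda)\phi_q\rangle=\hat M[\phi_q](Y_\lambda)$. Integrating \eqref{eq:mellin} against $Y(\omega)$ thus gives \eqref{eq:main} for all large real $\lambda$.

It remains to continue in $\lambda$. By \eqref{eq:trace} with $n=0$, $M_\theta(1)$ is essentially bounded below. Taking $F(x,z,y)=|x|^{\lambda-d}\1_{\{|z|<1\}}$ in \eqref{eq:split}, we get for $\lambda>0$
\[
\int_\Sp\hat M_\theta(|x|^{\lambda-d})\,M_\theta(1)\,d\theta=(\lambda+\alpha)\int_\B|x|^{\lambda-d}\,\E_x[\tau]\,dx<\infty .
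\]
Hence $\langle1,\bU(\lambda)1\rangle<\infty$ for all $\lambda>0$. The left-hand side of \eqref{eq:main} is therefore holomorphic in $\Re\lambda>0$. The right-hand side is meromorphic, and the identity follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sym}]
When $\beta=0$ we have $\phi_q=\sqrt\Psi\,q/\Gamma(\nu+k)$, and the integral in \eqref{eq:euler} is a beta integral in $t^2$. By the duplication formula, the hypergeometric function there equals
\[
\frac{\sqrt\pi\;2^{k-\sigma-1}}{\Gamma(\frac{\lambda+\alpha+k}2)\,\Gamma(\frac{\lambda-d-k}2+1)} .
\]
So \eqref{eq:main} says that the two sides of \eqref{eq:sym} have the same spherical harmonic coefficients. Next, integration over hyperplanes shows that
\begin{equation}\label{eq:wsym}
w_{\nu+k}(x)=\frac{(1-|x|^2)_+^{k-1+\alpha/2}}{\pi^{(d-1)/2}\,\Gamma(k+\frac\alpha2)\,\Gamma(\nu+k)} .
\end{equation}
By \eqref{eq:martin}, the function $h(x)$ on the right of \eqref{eq:dens} is then the density of $\hat M[\sqrt\Psi q]$. By \eqref{eq:UM},
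\[
\bU(\lambda)[\sqrt\Psi q](\omega)=\int_0^1r^{\lambda-1}h(r\omega)\,dr,
\]
and the substitution $r=e^{-y}$ gives \eqref{eq:dens}. Finally, apply \eqref{eq:sym} to the right-hand side of \eqref{eq:kappa}. The result is
$\Gamma_\ell(\lambda)^{-1}\sum_{\ell'}\Gamma_{\ell'}(\lambda)\sum_k(Y^{[k]})^{(\ell')}=Y$.
\end{proof}

\section{Results for general positivity}\label{sec:general}

We now drop the assumption that $\beta$ is linear.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Equip $\mathcal H$ with the inner product $\mathcal E_0$ obtained from $\mathcal E$ on replacing $\Psi$ by $\Re\Psi$. This is the form of a symmetric stable process. By \eqref{eq:wsym}, each $e_{nj}$ is a non-zero multiple of the function $u_{q_{nj}}$ of that process. By Lemma \ref{lem:green}, an element of $\mathcal H$ which is $\mathcal E_0$-orthogonal to every $e_{nj}$ annihilates all polynomials, and so vanishes. Thus the $e_{nj}$ are complete in $\mathcal H$.

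We use two classical formulae for Bessel functions \cite{Wa}. The first follows from Sonine's integral, and the second is a Weber--Schafheitlin integral:
\[
\mathcal Fe_{nj}(r\theta)=(2\pi)^{d/2}\sqrt{2\mu_n}\,(-i)^n\,q_{nj}(\theta)\,\frac{J_{\mu_n}(r)}{r^{\mu_0}},\qquad
\int_0^\infty J_\mu(r)J_{\mu'}(r)\,\frac{dr}r=\frac2\pi\,\frac{\sin(\pi(\mu-\mu')/2)}{\mu^2-\mu'^2}.
\]
The last expression is read as $1/(2\mu)$ when $\mu=\mu'$. Consequently,
\[
\mathcal E(e_{ml},e_{nj})=2\sqrt{\mu_m\mu_n}\,(-i)^{m-n}\int_\Sp\Psi\,q_{ml}\,q_{nj}\,d\theta\int_0^\infty J_{\mu_m}J_{\mu_n}\,\frac{dr}r .
\]
If $m-n$ is even, only $\Re\Psi$ contributes to the first integral, and the second integral vanishes unless $m=n$. If $m-n$ is odd, only $i\Im\Psi$ contributes, and $i(-i)^{m-n}\sin(\pi(m-n)/2)=1$. Hence the $e_{nj}$ form an orthonormal basis of $(\mathcal H,\mathcal E_0)$, and
\[
\mathcal E(e_{ml},e_{nj})=(\bI+\bS)_{nj,ml}.
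\]

The matrix $\bS$ is skew-symmetric. Since $|\Im\Psi|\le\tan\vartheta\,\Re\Psi$, we have $\|\bS\|\le\tan\vartheta$. Therefore
\[
\|\sin^2\vartheta\;\bI-\cos^2\vartheta\;\bS\|^2\le\sin^4\vartheta+\cos^4\vartheta\tan^2\vartheta=\sin^2\vartheta,
\]
and the stated series is the Neumann series for $(\bI+\bS)^{-1}$. By \eqref{eq:weak}, the coordinates of $Gg$ in this basis are $(\bI+\bS)^{-1}\mathbf c(g)$. This gives the formula for $\langle f,Gg\rangle$.

By duality, the expression under the limit in \eqref{eq:general} is thus
\[
\int_\Sp\phi(\theta)\sqrt{a(\theta)}\;s^{1+\hat\gamma(\theta)}\int_0^1r^{s-1}\,\hat G\chi_\lambda(r\theta)\,dr\,d\theta .
\]
For $\Re\lambda>d$ the function $\chi_\lambda$ is continuous on $\overline\B$. By Lemma \ref{lem:bdry} for $-X$ and dominated convergence, the last display tends to $\int_\Sp\phi(\theta)\hat M_\theta(\chi_\lambda)\,d\theta$. By \eqref{eq:UM}, this is $\langle\chi,\bU(\lambda)\phi\rangle$.
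\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
As a function of $\omega$, the moment of order $k+j$ of the projection belongs to $\mathcal P_{k+j}$. It is a non-zero constant times $c(\omega)m_j(\beta(\omega))$, where $m_j$ is given by \eqref{eq:rec} with $p=\nu+k$. The polynomial $m_j$ has degree exactly $j$ in $\beta$, and has the parity of $j$. By induction, $c\beta^j$ is the restriction to $\Sp$ of an element of $\mathcal P_{k+j}$, for every $j\geq0$. In particular $c$ extends to a non-zero element of $\mathcal P_k$.

Extend $\beta$ to $\R^d$ as a homogeneous function of degree one. Then $\beta=(c\beta)/c$ is rational, and $c\beta^j$ is a polynomial for every $j$. By unique factorisation, every power of the reduced denominator of $\beta$ divides $c$, so that denominator is constant. Hence $\beta$ is a homogeneous polynomial of degree one.
\end{proof}

\end{document}
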